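\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\D{\mathcal D}\def\ep{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\def\HS{\mathrm{HS}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\slim}{s-lim}

\title[Wave operators for the Rashba Hamiltonian]{$L^p$-boundedness of wave operators and universal low energy scattering for the Rashba Hamiltonian on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

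\begin{document}

\begin{abstract}
Let $H=H_0+V$, where $H_0$ is the Rashba spin-orbit Hamiltonian on $\R^2$. The lower band of $H_0$ attains its minimum on a circle, so the threshold singularity of the free resolvent has infinite rank. We consider nonzero, bounded, compactly supported potentials $V$ which have one sign near the outer edge of their support. No symmetry or smallness is assumed.

We prove that, if the two thresholds of $H$ are regular, the wave operators $W_\pm(H,H_0)$ are bounded on $L^p$ if and only if $4/3<p<4$. We also prove, for these potentials, the universality of low energy scattering conjectured by Hutchinson and Maciejko. Near the bottom of the band the scattering amplitude equals a Dirichlet kernel of explicit growing order up to a bounded error, and the averaged total cross section diverges through quantized plateaus. For $V\ge0$ this second result needs no spectral assumption.
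\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\D=-i(\sigma_1\partial_1+\sigma_2\partial_2)$. We study the operators
$$
H_0=(\D-1)^2=-\Delta-2\D+1,\qquad H=H_0+V(x)
$$
on $L^2(\R^2;\C^2)$, where $V$ is real-valued, bounded and compactly supported. The Rashba Hamiltonian $-\Delta-i\alpha(\sigma_1\partial_2-\sigma_2\partial_1)$, $\alpha\ne0$, of \cite{BR} reduces to $H_0$ by a constant rotation of the spin, a change of units and a shift of the energy. The symbol of $H_0$ has the eigenvalues $(|\xi|\mp1)^2$. Hence there are two thresholds: the energy $0$, attained on the whole circle $|\xi|=1$, and the energy $1$, where the bands cross.

Since $|V|^{1/2}(H_0+1)^{-1}$ is a Hilbert--Schmidt operator, the wave operators
$$
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
$$
exist and are complete (see \cite{Yaf}). For bounded Borel functions $f$ they give
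\begin{equation}\label{intertwine}
f(H)P_{\rm ac}(H)=W_\pm f(H_0)W_\pm^*,\qquad f(H_0)=W_\pm^*f(H)P_{\rm ac}(H)W_\pm .
\end{equation}
Bounds for $W_\pm$ on $L^p$ therefore carry $L^p$-$L^q$ estimates from $H_0$ to $H$.

The circle of minima makes the threshold $0$ very different from that of $-\Delta$. An arbitrarily weak attractive potential has infinitely many bound states \cite{CM,BGP}. Scattering just above $0$ was studied by Hutchinson and Maciejko \cite{HM1} for the hard disc and the circular delta shell. They found that the scattering matrix becomes purely off-diagonal, that the differential cross section concentrates in the forward and backward directions, and that the total cross section has quantized plateaus. They conjectured that these features are universal. In \cite{HM2} they derived them, at the level of rigor of theoretical physics, for rotationally symmetric potentials of finite range.

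In this paper we determine the exact range of $p$ for which $W_\pm$ are bounded on $L^p$, and we prove these three features without rotational symmetry.

\subsection{The main results}
The following condition is assumed throughout.

\medskip
\noindent{\bf Assumption (S).} $V\in L^\infty(\R^2;\R)$ has compact support and $V\neq0$. There are $\varsigma\in\{1,-1\}$ and $\phi\in C_0^\infty(\R^2;\R)$ such that, almost everywhere,
$$
\varsigma V\ge0\quad\text{on }\{\phi\ne1\},\qquad |\nabla\phi|^2\lesssim|V|.
$$

Taking $\phi=0$ shows that every potential of one sign is allowed, however irregular its support. Arbitrary changes of sign are allowed inside a ring on which $\varsigma V\ge c>0$, if $\varsigma V\ge0$ outside the ring.

Put $v=|V|^{1/2}$. Let $U=\sgn V$ where $V\ne0$ and $U=\varsigma$ elsewhere. For $\omega=(\cos\theta,\sin\theta)\in S^1$ and $k>0$ set
$$
\mathbf s(\omega)=\frac1{\sqrt2}\binom{1}{e^{i\theta}},\qquad
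\Gamma(k)f(\omega)=\frac{\sqrt k}{2\pi}\int_{\R^2}e^{-ik\omega\cdot x}\,\mathbf s(\omega)^*f(x)\,dx .
$$
We write $\Gamma=\Gamma(1)$ and $F=\Gamma v:L^2(\R^2;\C^2)\to L^2(S^1)$. With $R_0^\pm(\kappa^2)=(H_0-\kappa^2\mp i0)^{-1}$, we shall see in Section \ref{sec-free} that
\begin{equation}\label{Mintro}
M(\kappa):=U+vR_0^+(\kappa^2)v=\frac{i\pi}{\kappa}F^*F+T+O(\kappa),\qquad\kappa\to0^+,
\end{equation}
where $T$ is self-adjoint and $T-U$ is compact. Let $Q$ be the orthogonal projection onto $\Ker F$.

\begin{definition}
The threshold $0$ is \emph{regular} if $QTQ$ is injective on $\Ker F$. The threshold $1$ is \emph{regular} if $M(1)$ is injective.
\end{definition}

\begin{remark}
The threshold $0$ is always regular if $V\ge0$. For any $V$ satisfying (S), both thresholds of $H_0+\tau V$ are regular for all $\tau>0$ outside a set with no finite accumulation point. See Lemma \ref{lem-regular}.
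\end{remark}

\begin{theorem}\label{thm-wave}
Assume {\rm(S)} and that $0$ and $1$ are regular.
\begin{itemize}
\item[(i)] $W_\pm$ and $W_\pm^*$ are bounded on $L^p(\R^2;\C^2)$ for $4/3<p<4$.
\item[(ii)] $W_\pm$ are unbounded on $L^p(\R^2;\C^2)$ for $1\le p\le4/3$ and for $4\le p\le\infty$.
\end{itemize}
\end{theorem}

By \eqref{intertwine} we obtain a two-sided transference principle.

\begin{corollary}
Under the assumptions of Theorem \ref{thm-wave}, for $4/3<p,q<4$,
$$
\|f(H)P_{\rm ac}(H)\|_{L^p\to L^q}\approx\|f(H_0)\|_{L^p\to L^q}
$$
uniformly in bounded Borel functions $f$.
\end{corollary}

At an energy $\kappa^2\in(0,1)$ there are two channels, the circles $|\xi|=1\pm\kappa$. We diagonalize $H_0$ by the pair $(2\kappa)^{-1/2}\Gamma(1\pm\kappa)$. The scattering matrix $S(\kappa)$ then acts on $L^2(S^1)\oplus L^2(S^1)$, and we write its blocks as
$$
S_{ab}(\kappa)=\delta_{ab}I-t_{ab}(\kappa),\qquad a,b\in\{+,-\}.
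$$
The differential cross section from channel $b$ to channel $a$ is $2\pi(1+b\kappa)^{-1}|t_{ab}(\kappa;\theta,\theta')|^2$. The total cross section, averaged over the incoming momenta with respect to arc length, is
$$
\Sigma(\kappa)=\tfrac12\|S(\kappa)-I\|_{\HS}^2 .
$$
Identify $\R^2$ with $\C$. Let $p_n(z)=z^n+\cdots$ be the monic orthogonal polynomials of the measure $|V|\,dx$, and define
\begin{equation}\label{def-n}
t_n=\|vp_n\|_{L^2},\qquad \gamma_n=\frac1{2^nn!},\qquad n(\kappa)=\min\{n\ge0:\ \gamma_nt_n\le\sqrt\kappa\}.
\end{equation}

\begin{theorem}\label{thm-S}
Assume {\rm(S)} and that $0$ is regular. As $\kappa\to0^+$ one has $n(\kappa)\sim|\log\kappa|/(2\log|\log\kappa|)$, and the following statements hold.
\begin{itemize}
\item[(i)] $S(\kappa)\to-\begin{pmatrix}0&I\\ I&0\end{pmatrix}$ strongly.
\item[(ii)] Uniformly in $a,b,\theta,\theta'$,
$$
t_{ab}(\kappa;\theta,\theta')=e^{-i(\theta-\theta')/2}\,\frac{\sin\big(n(\kappa)(\theta-\theta')\big)}{2\pi\sin\big((\theta-\theta')/2\big)}+O(1).
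$$
\item[(iii)] There are real numbers $\ell_j$ with $\log|\ell_j|\sim2j\log j$ such that
$$
\Sigma(\kappa)=\sum_{j\ge1}\frac4{1+\ell_j^2\kappa^2}+O(\kappa^{1/4})=4n(\kappa)+O(1).
$$
Moreover, for fixed small $\delta>0$ and $\ep\to0^+$,
$$
\frac1{|\log\ep|}\int_\ep^\delta\operatorname{dist}(\Sigma(\kappa),4\Z)\,\frac{d\kappa}\kappa\lesssim\frac1{\log|\log\ep|}.
$$
\end{itemize}
\end{theorem}

\begin{remark}
These are the three features of \cite{HM1}. The sign in (i) depends on the normalization of the channels. On the inner circle the group velocity is opposite to the momentum, so the peak at $\theta=\theta'$ in (ii) is a forward peak if $a=b$ and a backward peak if $a\ne b$. The step height $4$ in (iii) is the one found in \cite{HM2}. For radial $V$ the total cross section does not depend on the incoming direction. For other $V$ we prove the quantization for its average.

We make no claim for singular thresholds, or for potentials that violate (S).
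\end{remark}

\subsection{Further related results}
The $L^p$ theory of wave operators began with Yajima \cite{Y95}. For $-\Delta+V$ on $\R^2$ they are bounded for all $1<p<\infty$ in the regular case \cite{Y99}, and threshold singularities are treated in \cite{EGG,Y20}. Endpoint results in dimensions two and higher are due to Cheng--Miao--Yao \cite{CMY1,CMY2}. For $(-\Delta)^m+V$ see Goldberg--Green \cite{GG}, Cheng--Soffer--Wu--Yao \cite{CSWY} and the references there. In these works the divergent part of $vR_0v$ at the threshold, if there is one, has finite rank, and $M^{-1}$ can be expanded by methods such as that of Jensen--Nenciu \cite{JN}. We know of no earlier $L^p$ bound, $p\ne2$, for wave operators at a threshold attained on a hypersurface.

In \eqref{Mintro} the coefficient $F^*F$ is compact and of infinite rank. Singularities of this type also occur at Landau levels \cite{BBR}, where orthogonal polynomials were used by Filonov--Pushnitski \cite{FP} to study eigenvalues. For $L^p$ bounds the eigenvalues are not enough, and we have to locate the eigenvectors. We show that the operator governing low energy scattering is a partial sum operator of Fourier series, up to a matrix with summable entries (Theorem \ref{thm-Theta}). The proof combines the polynomials $p_n$ with a vector version of the Bers--Vekua similarity principle \cite{Vek}, which we obtain from H\"ormander's $\bar\partial$-estimate.

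Away from $0$ we write $W_-$ as an average of translated model operators, a device used in \cite{Y20,GG}. The interval $4/3<p<4$ enters as the set of $p$ for which $|\rho|^{1-p/2}$ is an $A_p$ weight on $\R$. It is also the range in Herz's theorem on the mean convergence of Hankel transforms \cite{Herz}.

\subsection{Notations}
\begin{itemize}
\item $\<x\>=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ is an $L^2$ norm or the corresponding operator norm. Implicit constants may depend on $V$, $p$, $\ep$ and the number of derivatives, but not on $\kappa$.
\item We write $x=r\omega$ with $r=|x|$, and $\sigma\cdot\omega=\sigma_1\omega_1+\sigma_2\omega_2$.
\item $J_\nu$ are the Bessel functions and $H_\nu^\pm=J_\nu\pm iY_\nu$ the Hankel functions.
\item We fix $R\ge1$ such that $\supp V\subset B_R=\{|x|<R\}$ and $J_\nu(R)\neq0$ for all $\nu\in\Z$.
\item $\eta\in C_0^\infty((-1,1))$ is even and equals $1$ near $0$.
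\item $e_m=(2\pi)^{-1/2}i^{-m}e^{im\theta}$, $m\in\Z$, is an orthonormal basis of $L^2(S^1)$. We put $\nu(m)=\max\{m,-1-m\}$. The orthogonal projection onto the span of $\{e_m:\nu(m)<n\}$ is $\Pi_n$.
\end{itemize}

\section{The stationary formulas and the threshold operator}

\subsection{The free resolvent and the stationary formulas}\label{sec-free}
For $k\in\R$ let $G^\pm(k)=(\D-k\mp i0)^{-1}$, and let $\mathcal E(k)=(2\pi i)^{-1}(G^+(k)-G^-(k))\ge0$ be the spectral density of $\D$. For $k>0$ we have $\mathcal E(k)=\Gamma(k)^*\Gamma(k)$. Since $\D^2=-\Delta$ and $\sigma_3\D\sigma_3=-\D$, the convolution kernels are, for $k>0$,
$$
G^\pm(k,x)=\pm\frac{ik}4\big(H_0^\pm(kr)+i\sigma\cdot\omega\,H_1^\pm(kr)\big),\qquad G^\pm(-k,x)=-\sigma_3G^\mp(k,x)\sigma_3 .
$$
The expansions of the Hankel functions at $0$ and $\infty$ give, for all real $k$,
\begin{align*}
G^\pm(k,x)&=\frac{i\sigma\cdot\omega}{2\pi r}\eta(kr)+|k|^{1/2}r^{-1/2}e^{\pm ikr}g^\pm(kr,\omega),\\
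g^\pm(u,\omega)&=c^\pm(\sgn u,\omega)(1-\eta(u))+a^\pm(u,\omega),
\end{align*}
where $c^\pm$ are bounded and $|u^j\partial_u^ja^\pm|\lesssim\min\{|u|,|u|^{-1}\}^{1/4}$ for every $j\ge0$.

For $\kappa\in\R$ set $\Lambda(\kappa)=G^+(1+\kappa)-G^-(1-\kappa)$. Then
\begin{equation}\label{Lambda}
R_0^\pm(\kappa^2)=\pm\frac{\Lambda(\pm\kappa)}{2\kappa}\ \ (\kappa>0),\qquad\Lambda(\kappa)^*=-\Lambda(-\kappa),\qquad\Lambda(0)=2\pi i\,\Gamma^*\Gamma .
\end{equation}
Both channels carry the same phase $e^{i\kappa r}$. Namely $\Lambda(\kappa,x)=r^{-1/2}e^{i\kappa r}\widetilde\Lambda(\kappa,x)$, where
\begin{equation}\label{Ltilde}
\begin{split}
\widetilde\Lambda(\kappa,x)&=a_0(\kappa,x)+\sum_\pm\pm e^{\pm ir}|1\pm\kappa|^{1/2}g^\pm((1\pm\kappa)r,\omega),\\
a_0(\kappa,x)&=\frac{i\sigma\cdot\omega}{2\pi r^{1/2}}\,e^{-i\kappa r}\big(\eta((\kappa+1)r)-\eta((\kappa-1)r)\big).
\end{split}
\end{equation}
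Call a function of $\kappa$ a \emph{bump of width $L$} if it is supported in an interval of length $O(L)$ and its $j$th derivative is $O(L^{-j})$ for each $j\ge0$. For $r\ge1$, $a_0$ is $r^{-1/2}$ times a sum of two bumps of width $1/r$ centered at $\pm1$. For $r\le1$ it is $r^{1/2}$ times a bump of width $1/r$ centered at $0$, by the mean value theorem. It follows that
\begin{equation}\label{Lbound}
|\partial_\kappa^j\widetilde\Lambda(\kappa,x)|\lesssim|1+\kappa|^{1/2-j}+|1-\kappa|^{1/2-j},\qquad j\ge0,
\end{equation}
uniformly in $x$. In particular $v\Lambda(\kappa)v$ is a smooth function of $\kappa\in[-1/2,1/2]$ in the Hilbert--Schmidt norm. By Taylor's formula and \eqref{Lambda},
\begin{equation}\label{M0}
M(\kappa)=M_0(\kappa)+\kappa M_1(\kappa),\qquad M_0(\kappa):=T+\frac{i\pi}\kappa F^*F,
\end{equation}
where $T=U+\frac12v\Lambda'(0)v=T^*$ and $M_1$ is smooth on $[0,1/2]$. This proves \eqref{Mintro}.

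The operator $M(\kappa)$ is invertible for $\kappa\in(0,\infty)\setminus\{1\}$ by Lemma \ref{lem-regular} below. In view of \eqref{Lambda}, the standard stationary formulas (see \cite{Yaf}) read
\begin{align}
W_-&=I-\frac1{4\pi i}\sum_\pm\int_0^\infty\Lambda(\kappa)vM(\kappa)^{-1}v\Lambda(\pm\kappa)\,\frac{d\kappa}\kappa,\label{stat}\\
t_{ab}(\kappa)&=\frac{i\pi}\kappa\,\Gamma(1+a\kappa)vM(\kappa)^{-1}v\Gamma(1+b\kappa)^*.\label{statS}
\end{align}
The first is understood as an identity of sesquilinear forms on test functions.

The time reversal $\mathcal Cf=\sigma_2\bar f$ commutes with $\D$ and $V$, and $\mathcal C^2=-I$. Thus $W_+=\mathcal CW_-\mathcal C^{-1}$, and only $W_-$ needs to be considered. Let $\delta\in(0,1/2)$ be small enough for Lemma \ref{lem-inverse} and Theorem \ref{thm-Theta} below, and put $\chi(\kappa)=\eta(\kappa/\delta)$. Inserting $\chi$ and $1-\chi$ in \eqref{stat}, we write
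$$
W_-=I-\Omega_{\rm low}-\Omega_{\rm high},\qquad\Omega_{\rm low}=(I-W_-)\chi(\D-1).
$$

\subsection{Some integral operators}
In this subsection $4/3<p<4$. Let $X_p=L^p(\R,|\rho|^{1-p/2}d\rho)$. Its dual is $X_{p'}$, and the weight belongs to $A_p$. Hence the Hardy--Littlewood maximal operator $\mathcal M$ and the Hilbert transform are bounded on $X_p$. Moreover, if $S_I$ denotes the Fourier projection onto an interval $I$, then $\|h\|_{X_p}\approx\|(\sum_I|S_Ih|^2)^{1/2}\|_{X_p}$, where $I$ runs over the intervals $\pm[2^j,2^{j+1})$, $j\in\Z$ (see \cite{Kur}). We denote by $\|m\|_{\mathfrak M_p}$ the norm of the Fourier multiplier $m(D_\rho)$ on $X_p$. Multipliers may be matrix-valued.

A family of operators is \emph{$\ell^2$-bounded} on $L^p(S^1)$ if $\|(\sum|A_jf_j|^2)^{1/2}\|_p\lesssim\|(\sum|f_j|^2)^{1/2}\|_p$ for all finite sequences $A_j$ from the family. Part (iii) below is a weighted special case of the multiplier theorem of Weis \cite{Weis}.

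\begin{lemma}\label{lem-mult}
{\rm(i)} $\|m\|_{\mathfrak M_p}\lesssim\|m\|_\infty+\operatorname{Var}m$.

{\rm(ii)} If $\beta\in C^2$ is supported in $[1/2,2]$, then $\|e^{it\kappa}\beta(\kappa/\lambda)\|_{\mathfrak M_p}\lesssim\<\lambda t\>^{1/4}\|\beta\|_{C^2}$ for $\lambda>0$ and $t\in\R$.

{\rm(iii)} Let $\mathbf m(\kappa)$ be operators on $L^p(S^1)$, of class $C^1$ in $\kappa>0$ and zero for $\kappa<0$. If $\{\mathbf m(\kappa),\kappa\mathbf m'(\kappa):\kappa>0\}$ is $\ell^2$-bounded, then $\mathbf m(D_\rho)$ is bounded on $X_p(L^p(S^1))=L^p(\R\times S^1,|\rho|^{1-p/2}d\rho\,d\omega)$.
\end{lemma}

\begin{proof}
(i) The projections $S_{[t,\infty)}$ are uniformly bounded. Integrate them against $dm(t)$.

(ii) The weight is homogeneous, so we may take $\lambda=1$. Let $\widetilde X_p$ be defined with the $A_p$ weight $\<\rho\>^{1-p/2}$. The function $\<\cdot\>^{-2}*|h|$ is $O(\mathcal Mh)$, and its values on any unit interval are comparable. So its norms in $X_p$ and $\widetilde X_p$ are comparable. Therefore a compactly supported $C^2$ multiplier maps $X_p\to\widetilde X_p$ and $\widetilde X_p\to X_p$. Translation by $t$ has norm $O(\<t\>^{|1/p-1/2|})$ on $\widetilde X_p$. Now write $e^{it\kappa}\beta=\tilde\beta e^{it\kappa}\beta$ with a fixed cutoff $\tilde\beta$.

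(iii) For $I_j=[2^j,2^{j+1})$ we have
$$
S_{I_j}\mathbf m(D_\rho)h=\mathbf m(2^j)S_{I_j}h+\int_1^22^j\mathbf m'(2^jt)\,S_{[2^jt,\infty)}S_{I_j}h\,dt .
$$
Apply the Littlewood--Paley inequality in $\rho$ for each $\omega$, and then the $\ell^2$-bound in $\omega$ for each $\rho$. The operators $S_{[2^jt,\infty)}$ are modulations of $S_{[0,\infty)}$, so they are removed by the $\ell^2$-valued extension of that operator. A second use of the Littlewood--Paley inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem-model}
The operators with kernels
$$
\int_\R\<\kappa\>^{-1}\Lambda(\kappa,x-z)\,m(\kappa)\,\Lambda(\pm\kappa,z'-y)\,d\kappa
$$
have norm $O(\|m\|_{\mathfrak M_p})$ on $L^p(\R^2;\C^2)$, uniformly in $z,z'\in\R^2$.
\end{lemma}

\begin{proof}
By translation we may take $z=z'=0$. Define
$$
\mathcal Lh(x)=\int_\R\<\kappa\>^{-1/2}\Lambda(\kappa,x)\hat h(\kappa)\,d\kappa=r^{-1/2}\int_\R e^{i\kappa r}\<\kappa\>^{-1/2}\widetilde\Lambda(\kappa,x)\hat h(\kappa)\,d\kappa .
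$$
Let $m_1,\dots,m_5$ be the function $\<\kappa\>^{-1/2}$ and the restrictions of $\<\kappa\>^{-1/2}|1\pm\kappa|^{1/2}$ to the half-lines on which $1\pm\kappa$ has a fixed sign. They have bounded variation. Decompose $a^\pm(u,\omega)$ dyadically in $u$. Then \eqref{Ltilde} shows that $\<\kappa\>^{-1/2}\widetilde\Lambda=\sum_lm_l(\kappa)b_l(\kappa,x)$, where each $b_l(\cdot,x)$ is a bounded constant plus a combination of bumps with summable coefficients, uniformly in $x$. A bump $b$ of any width satisfies $|b(D_\rho)h|\lesssim\mathcal Mh$. Hence
$$
|\mathcal Lh(x)|\lesssim r^{-1/2}\sum_l\mathcal M(m_l(D_\rho)h)(r).
$$
In polar coordinates this shows that $\mathcal L:X_p\to L^p$ is bounded. The same holds for $p'$, so $\mathcal L^*:L^p\to X_p$ is bounded. By \eqref{Lambda}, $\Lambda(\pm\kappa,-y)=-\Lambda(\mp\kappa,y)^*$. The two operators of the lemma are thus constant multiples of $\mathcal Lm(D_\rho)\mathcal L^*$, with the reflection $\rho\mapsto-\rho$ inserted in front of $\mathcal L^*$ for the upper sign.
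\end{proof}

\begin{lemma}\label{lem-error}
If $0<\ep\le\frac14-|\frac1p-\frac12|$, the following kernel defines a bounded operator on $L^p(\R^2)$:
$$
K_\ep(x,y)=\frac1{\<x\>^{1/2}\<y\>^{1/2}}\bigg(\frac1{\<|x|-|y|\>^{3/2-\ep}}+\frac{\<x\>^{-1}+\<y\>^{-1}}{\<|x|-|y|\>^{1-\ep}}\bigg).
$$
\end{lemma}

\begin{proof}
In polar coordinates we must bound the kernel $r^{1/p}(r')^{1/p'}K_\ep$ on $L^p(\R_+,dr)$. Since $(\<r\>/\<r'\>)^{1/p-1/2}\lesssim\<r-r'\>^{|1/p-1/2|}$, this kernel is at most a constant times
$$
\<r-r'\>^{-5/4}+\<r\>^{-1}\<r-r'\>^{-3/4}+\<r'\>^{-1}\<r-r'\>^{-3/4}.
$$
The first term is an integrable convolution kernel. The second is bounded by H\"older's inequality, since $\<\cdot\>^{-3/4}\in L^{p'}$ and $\<\cdot\>^{-1}\in L^p$. The third follows by duality.
\end{proof}

\subsection{The inverse of $M(\kappa)$}
We use two facts. First, let $f\in L^2$ have compact support, $k\ne0$ and $\<\mathcal E(k)f,f\>=0$. Then $G^+(k)f=G^-(k)f$. Outside a disc this function solves the Helmholtz equation and satisfies both radiation conditions. By Rellich's theorem it has compact support.

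Second,
\begin{equation}\label{compact}
\phi(I-Q)\quad\text{is compact.}
\end{equation}
Indeed, the functions $vu$ with $u=\Gamma^*a$ are dense in the range of $I-Q$. They satisfy $\D u=u$, so $\phi u=G^+(1)(-i\sigma\cdot\nabla\phi)u$. Hence $\phi\,vu=vG^+(1)b\,vu$, where $b=-i\sigma\cdot\nabla\phi/v$ is bounded and compactly supported by (S). The operator $vG^+(1)b$ is compact.

\begin{lemma}\label{lem-regular}
{\rm(i)} $M(\kappa)$ is invertible for $\kappa>0$, $\kappa\ne1$.

{\rm(ii)} If $V\ge0$, then $0$ is regular.

{\rm(iii)} The set of $\tau>0$ for which a threshold of $H_0+\tau V$ is not regular has no finite accumulation point.
\end{lemma}

\begin{proof}
(i) Since $M(\kappa)-U$ is compact, it suffices to prove injectivity. Let $M(\kappa)g=0$, $f=vg$ and $\psi=R_0^+(\kappa^2)f$. The imaginary part of $\<M(\kappa)g,g\>=0$ gives $\<\mathcal E(1\pm\kappa)f,f\>=0$, so $\psi$ has compact support. Also $g=-Uv\psi$, whence $H\psi=\kappa^2\psi$ and $|\Delta\psi|\lesssim|\nabla\psi|+|\psi|$. By unique continuation $\psi=0$, and so $g=0$.

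(ii) If $g\in\Ker F$, then $vg=(\D-1)h$ with $h=G^+(1)vg$ compactly supported. Thus $\<R_0^+(\kappa^2)vg,vg\>=\|h\|^2+\kappa^2\<R_0^+(\kappa^2)h,h\>$. Letting $\kappa\to0$ we get
\begin{equation}\label{Tform}
\<(T-U)g,g\>=\|h\|^2 .
\end{equation}
For $V\ge0$ we take $\varsigma=1$, and then $\<Tg,g\>\ge\|g\|^2$. (The value of $U$ on $\{V=0\}$ does not affect regularity.)

(iii) The operators to be inverted are $U+\tau vR_0^+(1)v$ on $L^2$, and $QUQ+\tau Q(T-U)Q$ on $\Ker F$. The first is covered by the analytic Fredholm theorem. Since $U-\varsigma=(U-\varsigma)\phi$, \eqref{compact} shows that $QU(I-Q)$ is compact. So $(QUQ)^2-Q$ is compact, and the second family is Fredholm of index zero for all $\tau\in\C$. Let $\tau\notin\R$ and let $g$ be in its kernel. By \eqref{Tform}, $\<Ug,g\>+\tau\|h\|^2=0$. Hence $h=0$, $vg=0$, $Ug=\varsigma g$ and finally $g=0$. The analytic Fredholm theorem applies again.
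\end{proof}

From now on $0$ is assumed to be regular. Put $\Xi=(I+\kappa^{-1}F^*F)^{1/2}$. Then
\begin{equation}\label{Xi}
\|\Xi^{-1}\|\le1,\qquad\|F\Xi^{-1}\|\le\kappa^{1/2},\qquad\|F\Xi^{-1}\|_{L^2\to H^5(S^1)}\lesssim\kappa^{1/2-\ep}
\end{equation}
for every $\ep>0$. The last bound follows from the first two by interpolation, because $F$ maps $L^2$ boundedly into every $H^s(S^1)$.

\begin{lemma}\label{lem-inverse}
For small $\kappa>0$ the operator $M_0(\kappa)$ is invertible, and
$$
\|\Xi\,(\partial_\kappa^jM_0^{-1})\,\Xi\|+\|\Xi\,(\partial_\kappa^jM^{-1})\,\Xi\|\lesssim\kappa^{-j},\qquad j=0,1,2 .
$$
\end{lemma}

\begin{proof}
We claim that $\|\Xi g\|\lesssim\|\Xi^{-1}M_0g\|$ for small $\kappa$. If not, there are $\kappa_l\to0$ and $g_l$ with $\|\Xi g_l\|=1$ and $\Xi^{-1}M_0g_l\to0$. Then $\<M_0g_l,g_l\>\to0$. Taking imaginary and real parts, we get
$$
\kappa_l^{-1}\|Fg_l\|^2\to0,\qquad\|g_l\|\to1,\qquad\<Tg_l,g_l\>\to0 .
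$$
Moreover $QTg_l=Q\Xi^{-1}M_0g_l\to0$. Any weak limit point $g$ of $g_l$ lies in $\Ker F$ and satisfies $QTg=0$. Since $0$ is regular, $g_l\to0$ weakly. As $T-U$ is compact, $QUg_l\to0$ and $\<Ug_l,g_l\>\to0$. By \eqref{compact},
$$
\phi Ug_l=\phi QUg_l+\phi(I-Q)Ug_l\to0 .
$$
Since $U=\varsigma$ on $\{\phi\ne1\}$, we obtain $\<Ug_l,g_l\>=\varsigma\|g_l\|^2+o(1)$, a contradiction.

The operator $M_0$ is Fredholm of index zero, so the claim gives the case $j=0$ for $M_0$. The same bound for $M$ follows from \eqref{M0} by a Neumann series. For $j=1,2$ we differentiate the inverses and note that $\Xi^{-1}(\partial_\kappa^jM_0)\Xi^{-1}$ and $\Xi^{-1}(\partial_\kappa^jM)\Xi^{-1}$ are $O(\kappa^{-j})$ by \eqref{Xi}.
\end{proof}

\subsection{The threshold operator}
Both main theorems will be reduced to properties of the following operator on $L^2(S^1)$:
$$
\Theta(\kappa)=\frac{i\pi}\kappa FM_0(\kappa)^{-1}F^* .
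$$

We first determine the size of $n(\kappa)$. By the extremal property of $p_n$,
\begin{equation}\label{tn}
t_{n+1}\le\|vzp_n\|\le Rt_n .
\end{equation}
Choose $c,s>0$ such that $\{|V|\ge c\}$ has area at least $2\pi s^2$. By P\'olya's inequality the set $\{|p_n|\le s^n\}$ has area at most $\pi s^2$. So $t_n^2\ge c\pi s^{2n+2}$. Thus $\log(\gamma_nt_n)=-n\log n+O(n)$, and
\begin{equation}\label{nsize}
n(\kappa)\to\infty,\qquad2n(\kappa)\log n(\kappa)\sim|\log\kappa|\qquad(\kappa\to0^+).
\end{equation}

The next proposition is the main step of the paper. Its proof is given in Section \ref{sec-key}.

\begin{proposition}\label{prop-key}
Let $\kappa>0$ be small and $n=n(\kappa)$.
\begin{itemize}
\item[(i)] If $\nu(m)<n$, then for all $a\in L^2(S^1)$,
$$|\<a,e_m\>|\lesssim2^{\nu(m)-n}\big(\|a\|+\kappa^{-1/2}\|F^*a\|\big).$$
\item[(ii)] If $\nu(m)\ge n$, there is $a\in L^2(S^1)$ such that
$$\|a-e_m\|+\kappa^{-1/2}\|F^*a\|\lesssim2^{n-\nu(m)}.$$
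\end{itemize}
\end{proposition}

\begin{theorem}\label{thm-Theta}
For $0<\kappa\le\delta$ the following statements hold.
\begin{itemize}
\item[(i)] $\sum_{m,m'}|\<(\Theta(\kappa)-\Pi_{n(\kappa)})e_m,e_{m'}\>|\lesssim1$, and $\Theta(\kappa)\to I$ strongly as $\kappa\to0$.
\item[(ii)] There are mutually orthogonal projections $P_j$ of rank two and real numbers $\ell_j$, independent of $\kappa$, with $|\ell_j|$ nondecreasing and tending to $\infty$, such that
$$
\Theta(\kappa)=\sum_{j\ge1}\frac{P_j}{1-i\ell_j\kappa}.
$$
In particular $\kappa\Theta'=\Theta^2-\Theta$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $F^*(I-\Theta)=TM_0^{-1}F^*$. Lemma \ref{lem-inverse} and \eqref{Xi} therefore give
$$
\|\Theta\|\lesssim1,\qquad\|\Theta a\|\lesssim\kappa^{-1/2}\|F^*a\|,\qquad\|F^*(I-\Theta)\|\lesssim\kappa^{1/2}.
$$
The same bounds hold for $\Theta^*$, with $M_0^*$ in place of $M_0$. Let $n=n(\kappa)$. If $\nu(m)\ge n$, write $e_m=a+(e_m-a)$ with $a$ from Proposition \ref{prop-key}(ii). This gives $\|\Theta e_m\|\lesssim2^{n-\nu(m)}$. If $\nu(m)<n$, apply Proposition \ref{prop-key}(i) to $a=(I-\Theta^*)b$ with $\|b\|=1$. This gives $\|(I-\Theta)e_m\|\lesssim2^{\nu(m)-n}$. Exchanging $\Theta$ and $\Theta^*$, we conclude that
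$$
\|(\Theta-\Pi_n)e_m\|+\|(\Theta-\Pi_n)^*e_m\|\lesssim2^{-|\nu(m)-n|},\qquad m\in\Z .
$$
Each matrix entry is bounded by the geometric mean of its row and column bounds, and these means are summable. Strong convergence follows since $n(\kappa)\to\infty$.

(ii) For real $\beta$ with $|\beta|\ge\pi/\delta$ let $Y(\beta)=F(T+i\beta F^*F)^{-1}F^*$. These operators are compact, and
$$
Y(\beta)^*=Y(-\beta),\qquad Y(\beta)-Y(\beta')=i(\beta'-\beta)Y(\beta)Y(\beta').
$$
So they are normal and commute, and they have a common orthonormal eigenbasis. By the same identities each eigenvalue is either identically zero or equal to $(c+i\beta)^{-1}$ with $c\in\R$. As $\Theta=i\beta Y(\beta)$ for $\beta=\pi/\kappa$, the nonzero eigenvalues of $\Theta$ are $(1-i\ell\kappa)^{-1}$ with $\ell=c/\pi$. There are infinitely many by (i), and $|\ell|\to\infty$ by compactness.

It remains to check that the multiplicities are even. Define $\mathcal C_1a(\theta)=ie^{-i\theta}\overline{a(\theta+\pi)}$. This map is antiunitary, $\mathcal C_1^2=-I$, and $\mathcal CF^*=F^*\mathcal C_1$. From $\mathcal CM(\kappa)\mathcal C^{-1}=M(\kappa)^*$ we see that $\mathcal C$ commutes with $T$. Hence $\mathcal C_1\Theta\mathcal C_1^{-1}=\Theta^*$, and $\mathcal C_1$ preserves each eigenspace of the normal operator $\Theta$. A finite-dimensional space with an antiunitary map of square $-I$ has even dimension.
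\end{proof}

\section{The high energy part}

\begin{proposition}\label{prop-high}
If $1$ is regular, then $\Omega_{\rm high}$ is bounded on $L^p$ for $4/3<p<4$.
\end{proposition}

\begin{proof}
Let $A(\kappa)=vR_0^+(\kappa^2)v$. Choose $\zeta\in C^\infty$ with $\zeta=0$ for $\kappa\le2$ and $\zeta=1$ for $\kappa\ge3$. Write
\begin{equation}\label{Born}
vM^{-1}v=V-\zeta(\kappa)VR_0^+(\kappa^2)V+vZ(\kappa)v,\qquad Z=M^{-1}-U+\zeta UAU .
\end{equation}
The function $m_0(\kappa)=1_{\kappa>0}(1-\chi(\kappa))\<\kappa\>/\kappa$ has bounded variation. By Lemma \ref{lem-model} and Minkowski's inequality, the term $V$ contributes an operator of norm $O(\|V\|_{L^1})$. In the same way, a term with integral kernel $N(\kappa;z,z')$ contributes an operator of norm at most
\begin{equation}\label{Mink}
C\iint\|m_0N(\cdot\,;z,z')\|_{\mathfrak M_p}\,dz\,dz' .
\end{equation}

For the second term of \eqref{Born}, split $\zeta(\kappa)\kappa^{-1}\Lambda(\kappa,x)$ into dyadic pieces $\kappa\approx\lambda\ge1$. By \eqref{Lbound} they have the form $(\lambda r)^{-1/2}e^{i\kappa r}\beta(\kappa/\lambda)$, with $\beta$ bounded in $C^2$. For $r\le2R$, Lemma \ref{lem-mult}(ii) gives
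$$
\|\zeta\kappa^{-1}\Lambda(\cdot,x)\|_{\mathfrak M_p}\lesssim r^{-1/2}\sum_\lambda\lambda^{-1/4}\lesssim r^{-1/2}.
$$
So \eqref{Mink} is finite for this term.

For the third term, \eqref{Lbound} shows that on $[\kappa_0,\infty)$, for any $\kappa_0>0$, the function $A$ is continuous and
$$
\|A\|_{\HS}\lesssim\kappa^{-1/2},\qquad\|A'\|_{\HS}\lesssim|\kappa-1|^{-1/2}.
$$
By Agmon's estimates \cite{Agm}, for $k\ge1$ the operator $(-\Delta-k^2\mp i0)^{-1}$ maps $L^2(B_R)$ to $H^l(B_R)$ with norm $O(k^{l-1})$, $l=0,1$. Thus $vG^\pm(k)v$ is uniformly bounded for $|k|\ge1$, and $\|A\|\lesssim\kappa^{-1}$. By Lemma \ref{lem-regular}(i) and the regularity of $1$, $M^{-1}$ is uniformly bounded on $[\kappa_0,\infty)$. Now $M^{-1}-U=-UAM^{-1}$, and $Z=(UA)^2M^{-1}$ for $\kappa\ge3$. Therefore
$$
\|Z\|_{\HS}\lesssim1,\qquad\|Z'\|_{\HS}\lesssim\kappa^{-1}|\kappa-1|^{-1/2},
$$
and the last function is integrable on $[\kappa_0,\infty)$. Take $\kappa_0$ such that $m_0=0$ on $(0,\kappa_0]$. By Lemma \ref{lem-mult}(i) and the Cauchy--Schwarz inequality in $(z,z')$, the quantity \eqref{Mink} is at most
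$$
C\|v\|^2\Big(\|Z(\kappa_0)\|_{\HS}+\int_{\kappa_0}^\infty\|Z'\|_{\HS}\,d\kappa\Big)<\infty .\qedhere
$$
\end{proof}

\section{The low energy part}

\subsection{Reduction to a model operator}
For $f:\R^2\to\C^2$ put
$$
\mathcal Jf(r,\omega)=1_{r\ge1}\Big(\frac r{2\pi}\Big)^{1/2}\sum_\pm e^{\mp i(r-\pi/4)}\,\mathbf s(\omega)^*f(\pm r\omega).
$$
In polar coordinates one sees that $\mathcal J:L^p\to X_p(L^p(S^1))$ is bounded. Define $\Omega_0$ by
\begin{equation}\label{Omega0}
\<\Omega_0f,g\>=\int_0^\infty\chi(\kappa)\Big\<\Theta(\kappa)\int2\cos(\kappa r)\mathcal Jf(r)\,dr,\ \int e^{-i\kappa r}\mathcal Jg(r)\,dr\Big\>_{L^2(S^1)}d\kappa .
\end{equation}

\begin{proposition}\label{prop-reduce}
For every small $\ep>0$, the kernel of $\Omega_{\rm low}-\Omega_0$ is $O(K_\ep(x,y))$.
\end{proposition}

\begin{proof}
Let $E_xa=(\Gamma^*a)(x)$. For $|z|\le R$ and $|\kappa|\le1/2$, \eqref{Lbound} shows that every $\kappa$-derivative of $e^{-i\kappa|x|}\Lambda(\kappa,x-z)$ is $O(|x-z|^{-1/2})$. By Taylor's formula at $\kappa=0$,
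$$
(\Lambda(\kappa)vg)(x)=2\pi i\,e^{i\kappa|x|}\big(E_xF+\kappa\,b_x(\kappa)\big)g,\qquad\|\partial_\kappa^jb_x\|_{L^2\to\C^2}\lesssim\<x\>^{-1/2}.
$$
Using \eqref{Lambda} for the right-hand factor in \eqref{stat}, we obtain
\begin{align*}
\Omega_{\rm low}(x,y)&=\sum_\pm\int_0^\infty e^{i\kappa(|x|\pm|y|)}\chi(\kappa)N_\pm(\kappa,x,y)\,d\kappa,\\
N_\pm&=\frac{i\pi}\kappa\big(E_xF+\kappa b_x(\kappa)\big)M^{-1}\big(F^*E_y^*\mp\kappa b_y(\mp\kappa)^*\big).
\end{align*}
Let
$$
\Phi_xa=1_{r\ge1}(2\pi r)^{-1/2}\sum_\pm e^{\pm i(r-\pi/4)}a(\pm\omega)\,\mathbf s(\pm\omega).
$$
By stationary phase on the circle, as maps from $H^5(S^1)$ to $\C^2$,
$$
\|E_x\|+\|\Phi_x\|\lesssim\<x\>^{-1/2},\qquad\|E_x-\Phi_x\|\lesssim\<x\>^{-3/2}.
$$
The kernel of $\Omega_0$ is obtained by replacing $N_\pm$ with $\Phi_x\Theta\Phi_y^*$.

Write $O_2(\kappa^\alpha)$ for an operator whose $j$th derivative is $O(\kappa^{\alpha-j})$ for $j\le2$. By Lemma \ref{lem-inverse} and \eqref{Xi}, for every $\ep>0$,
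\begin{equation}\label{orders}
\begin{aligned}
&M^{-1}=O_2(1)&&\text{on }L^2,\\
&FM^{-1},\ F(M^{-1})^*=O_2(\kappa^{1/2-\ep})&&\text{from }L^2\text{ to }H^5,\\
&\Theta=O_2(\kappa^{-\ep})&&\text{from }H^{-5}\text{ to }H^5,\\
&\tfrac{i\pi}\kappa FM^{-1}F^*-\Theta=O_2(\kappa^{1-\ep})\quad&&\text{from }H^{-5}\text{ to }H^5 .
\end{aligned}
\end{equation}
In the last line we used that the difference equals $-i\pi FM^{-1}M_1M_0^{-1}F^*$. Consequently, for $j\le2$,
$$
|\partial_\kappa^j(N_\pm-\Phi_x\Theta\Phi_y^*)|\lesssim\kappa^{-j-\ep}\<x\>^{-1/2}\<y\>^{-1/2}\big(\kappa^{1/2}+\<x\>^{-1}+\<y\>^{-1}\big).
$$
Split the $\kappa$-integral smoothly at $\kappa=\<|x|\pm|y|\>^{-1}$. Estimate the lower part directly, and integrate by parts twice in the upper part. Since $\<|x|+|y|\>\ge\<|x|-|y|\>$, the result is $O(K_\ep)$.
\end{proof}

\subsection{The boundedness for $4/3<p<4$}

\begin{proof}[Proof of Theorem \ref{thm-wave}\,{\rm(i)}]
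Each $\Pi_n$ is a difference of two modulations of the Riesz projection. By the $\ell^2$-valued form of M. Riesz's theorem, $\{\Pi_n\}$ is $\ell^2$-bounded on $L^p(S^1)$. By Theorem \ref{thm-Theta}(i) the kernel of $\Theta(\kappa)-\Pi_{n(\kappa)}$ is uniformly bounded, so
$$|(\Theta(\kappa)-\Pi_{n(\kappa)})f|\lesssim\|f\|_{L^1(S^1)}.$$
By Minkowski's inequality these differences also form an $\ell^2$-bounded family. Hence $\{\Theta(\kappa)\}$ is $\ell^2$-bounded, and so is $\{\kappa\Theta'(\kappa)\}=\{\Theta^2-\Theta\}$.

Lemma \ref{lem-mult}(iii) now applies to $\mathbf m=1_{\kappa>0}\chi\Theta$. The right-hand side of \eqref{Omega0} equals $2\pi\<\mathbf m(D_\rho)h,\mathcal Jg\>$, where $h$ is the even extension of $\mathcal Jf$. It is therefore $O(\|f\|_p\|g\|_{p'})$. Proposition \ref{prop-reduce} and Lemma \ref{lem-error} show that $\Omega_{\rm low}$ is bounded on $L^p$. Together with Proposition \ref{prop-high} this proves the bound for $W_\pm$. The bound for $W_\pm^*$ follows by duality.
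\end{proof}

\subsection{The unboundedness for $p\le4/3$ and $p\ge4$}
The obstruction comes from the arbitrarily large lengths $|\ell_j|$.

\begin{proof}[Proof of Theorem \ref{thm-wave}\,{\rm(ii)}]
By interpolation with $L^2$ it suffices to consider $p=4$ and $p=4/3$. The multiplier $\chi(\D-1)$ has a Schwartz kernel, so it suffices to show that $\Omega_{\rm low}$ is unbounded for these $p$.

Pass to a subsequence on which $\ell_j$ has a fixed sign $\iota$. Write $\ell=|\ell_j|$, and let $h$ be a unit vector in the range of $P_j$. At $\kappa=1/\ell$ we have $\Theta h=\vartheta h$ with $\vartheta=(1+i\iota)/2$. Thus $h=(\vartheta-\Pi_n)^{-1}(\Theta-\Pi_n)h$, where $n=n(1/\ell)$. Theorem \ref{thm-Theta}(i) gives $\sum_m|\<h,e_m\>|\lesssim1$, so that $\|h\|_\infty\lesssim1$ uniformly in $j$.

Fix a real $\varphi\in C_0^\infty((1,2))$. Define
$$
\psi_1(r)=\varphi(r/\ell),\qquad\psi_2(r)=\frac4{r\log\ell}\,1_{[\ell^{1/2},\ell^{3/4}]}(r),
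$$
so that $\int\psi_2\,dr=1$, and
$$
f_l(r\omega)=(2\pi/r)^{1/2}e^{i(r-\pi/4)}\psi_l(r)h(\omega)\mathbf s(\omega),\qquad l=1,2 .
$$
Then
\begin{equation}\label{testnorm}
\|f_1\|_4\lesssim1,\qquad\|f_2\|_{4/3}\lesssim(\log\ell)^{-1/4}\to0 .
\end{equation}
Since $\mathbf s(\omega)^*\mathbf s(-\omega)=0$, we have $\mathcal Jf_l=\psi_lh$. Moreover
$$\iint K_\ep(x,y)|f_1(x)||f_2(y)|\,dx\,dy\lesssim\ell^{-1/2+\ep}.$$
So, by Proposition \ref{prop-reduce}, $\Omega_{\rm low}$ may be replaced by $\Omega_0$ in both pairings of $f_1$ with $f_2$, with an error $o(1)$. Substitute $\kappa=t/\ell$ in \eqref{Omega0}. Then $\Theta h=(1-i\iota t)^{-1}h$, and $\int e^{\pm itr/\ell}\psi_2(r)\,dr\to1$ boundedly. By dominated convergence,
\begin{align*}
\<\Omega_{\rm low}f_1,f_2\>&\to c_1:=\int_0^\infty\frac2{1-i\iota t}\int\cos(t\rho)\varphi(\rho)\,d\rho\,dt,\\
\<\Omega_{\rm low}f_2,f_1\>&\to c_2:=\int_0^\infty\frac2{1-i\iota t}\int e^{it\rho}\varphi(\rho)\,d\rho\,dt .
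\end{align*}

If $\Omega_{\rm low}$ were bounded on $L^4$, \eqref{testnorm} would give $c_1=0$ for every $\varphi$. This is false, since $\operatorname{Re}c_1=\pi\int e^{-\rho}\varphi(\rho)\,d\rho$. If it were bounded on $L^{4/3}$, then $c_2=0$ for every $\varphi$. The Fourier transform of $1_{t>0}(1-i\iota t)^{-1}$ would then vanish on an interval. This is impossible for a nonzero function in the Hardy space $H^2$ of a half-plane.
\end{proof}

\section{The scattering matrix near the threshold}

\begin{proof}[Proof of Theorem \ref{thm-S}]
The asymptotics of $n(\kappa)$ follow from \eqref{nsize}. We have $\Gamma(1\pm\kappa)v=F+O(\kappa)$ as maps from $L^2$ to $H^5(S^1)$. By \eqref{statS} and \eqref{orders}, $t_{ab}-\Theta$ is $O(\kappa^{1/3})$ from $H^{-5}$ to $H^5$. In particular
\begin{equation}\label{tTheta}
\sup_{\theta,\theta'}|t_{ab}(\kappa;\theta,\theta')-\Theta(\kappa;\theta,\theta')|\lesssim\kappa^{1/3}.
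\end{equation}
Statements (i) and (ii) now follow from Theorem \ref{thm-Theta}(i), because the main term in (ii) is the kernel of $\Pi_{n(\kappa)}$.

For (iii), let $X=\Theta^*\Theta$. Its nonzero eigenvalues are $x_j(\kappa)=(1+\ell_j^2\kappa^2)^{-1}$, each counted twice. By Theorem \ref{thm-Theta}(i), $X-\Pi_{n(\kappa)}$ is bounded in trace norm. Computing $\tr X$ and $\tr(X-X^2)$ we get
\begin{equation}\label{traces}
\sum_jx_j(\kappa)=n(\kappa)+O(1),\qquad\sum_j\min\{x_j(\kappa),1-x_j(\kappa)\}=O(1).
\end{equation}
By \eqref{tTheta}, $\Sigma=2\tr X+O(\kappa^{1/3}n(\kappa)^{1/2})$. This gives the two formulas for $\Sigma$.

At $\kappa=1/|\ell_j|$ we have $x_l\ge1/2$ for $l\le j$ and $x_l\le1/2$ for $l>j$. So \eqref{traces} yields $n(1/|\ell_j|)=j+O(1)$, and \eqref{nsize} gives $\log|\ell_j|\sim2j\log j$.

Finally $\operatorname{dist}(\Sigma,4\Z)\le4\sum_j\min\{x_j,1-x_j\}+O(\kappa^{1/4})$, and
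$$
\int_\ep^\infty\min\{x_j(\kappa),1-x_j(\kappa)\}\,\frac{d\kappa}\kappa\le\min\{1,(\ell_j\ep)^{-2}\}\le2x_j(\ep).
$$
The sum over $j$ is $O(n(\ep))=O(|\log\ep|/\log|\log\ep|)$, which proves the last assertion.
\end{proof}

\section{The proof of Proposition \ref{prop-key}}\label{sec-key}
In this section $z=x_1+ix_2$, $\bar\partial=\partial/\partial\bar z$ and $\|u\|_V=\|vu\|$.

\subsection{Generalized analytic functions}
Let $a=\sum_mg_me_m$ and $u=(u^1,u^2)=\sqrt{4\pi}\,\Gamma^*a$. Then $\|u\|_V=\sqrt{4\pi}\|F^*a\|$ and
\begin{equation}\label{uexp}
u=\sum_mg_m\big(J_m(r)e^{im\theta},\ iJ_{m+1}(r)e^{i(m+1)\theta}\big).
\end{equation}
In terms of $w=(u^1,\overline{u^2})$, the equation $\D u=u$ reads $\bar\partial w=-\frac12\sigma_2\bar w$. The expansion \eqref{uexp} becomes
$$
w=\sum_{\nu\in\Z}J_\nu(r)e^{i\nu\theta}\mathbf g_\nu,\qquad\mathbf g_\nu=\big(g_\nu,\ -i(-1)^\nu\,\overline{g_{-1-\nu}}\big).
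$$
For $\nu\ge0$ the vector $\mathbf g_\nu$ records the two coefficients $g_m$ with $\nu(m)=\nu$.

We keep $w$ in $B_R$ and redefine it for $|z|\ge R$ by the Laurent series
\begin{equation}\label{Laurent}
w(z)=\sum_{\nu\in\Z}\alpha_\nu\mathbf g_\nu z^\nu,\qquad\alpha_\nu=J_\nu(R)R^{-\nu}.
\end{equation}
By the choice of $R$, $|\alpha_\nu|\approx\gamma_\nu$ for $\nu\ge0$. The new function $w$ is locally Lipschitz, satisfies $\|w\|_V=\|u\|_V$, and solves
\begin{equation}\label{Vekua}
\bar\partial w=-\tfrac12\,1_{B_R}\,\sigma_2\bar w\qquad\text{on }\C .
\end{equation}

Conversely, every continuous solution of \eqref{Vekua} of polynomial growth arises in this way from a trigonometric polynomial $a$. Indeed, separation of variables gives \eqref{uexp} in $B_R$. Comparing Fourier coefficients on $|z|=R$ gives \eqref{Laurent}, and then $\mathbf g_\nu=0$ for large $\nu>0$.

Fix an integer $d\ge2(1+R^2)^2$.

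\begin{lemma}\label{lem-solve}
Let $L(z):\C^2\to\C^2$ be real-linear and measurable in $z$, with $|L(z)\xi|\le\frac121_{B_R}(z)|\xi|$. For every $\C^2$-valued polynomial $P(z)$ there is a continuous $\psi\in W^{1,4}_{\rm loc}$ such that
$$
\bar\partial(P+\psi)=L(P+\psi),\qquad|\psi(z)|\le C\<z\>^{d-1}\sup_{B_R}|P| .
$$
The constant $C$ depends only on $R$ and $d$.
\end{lemma}

\begin{proof}
Let $\varphi=d\log(1+|z|^2)$, so that $\varphi_{z\bar z}=d(1+|z|^2)^{-2}\ge2$ on $B_R$. By H\"ormander's estimate \cite[Lemma 4.4.1]{Hor}, the equation $\bar\partial\psi=f$ has a solution with
$$\int|\psi|^2e^{-\varphi}\le2\int|f|^2e^{-\varphi}/\varphi_{z\bar z}.$$
So the operator $\mathcal S$ giving the solution of least norm in $L^2(e^{-\varphi})$ has norm at most $1$ on functions supported in $B_R$. The map $\psi\mapsto\mathcal SL(P+\psi)$ is then a contraction with constant $1/2$. Its fixed point satisfies $\|\psi\|_{L^2(e^{-\varphi})}\lesssim\sup_{B_R}|P|$.

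Since $|\bar\partial\psi|\le1_{B_R}(|P|+|\psi|)$, interior elliptic estimates bound $\psi$ first in $W^{1,2}(B_{3R})$ and then in $W^{1,4}(B_{2R})\subset L^\infty(B_{2R})$. For $|z|\ge2R$, the function $\psi$ is holomorphic in the disc of center $z$ and radius $|z|/2$. The mean value inequality on this disc gives the stated bound.
\end{proof}

\subsection{Two elementary estimates}
Let $n=n(\kappa)$, which we may assume large compared with $R$ and $d$. By \eqref{def-n},
\begin{equation}\label{kappa}
\gamma_nt_n\le\sqrt\kappa<\gamma_{n-1}t_{n-1}=2n\gamma_nt_{n-1}.
\end{equation}
By Fej\'er's theorem the zeros of every $p_j$ lie in the convex hull of $\supp V$, hence in $B_R$.

\emph{Division.} Let $q=p_n$ or $q=z^dp_n$, and let $N=\deg q$. Then $|q(z)|\approx|z|^N$ for $|z|\ge n/4$, because $(1\pm4R/n)^n\approx1$. An entire function $P$ can be written as $P=qP_1+P_2$, with $P_1$ entire and $P_2$ a polynomial of degree less than $N$. For $\rho\ge n/4$ and $|z|<\rho$,
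$$P_1(z)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{P(\zeta)\,d\zeta}{q(\zeta)(\zeta-z)}.$$
Hence
\begin{equation}\label{division}
\sup_{|z|\le\rho/2}|P_1|\lesssim\rho^{-N}\Big(\int_0^{2\pi}|P(\rho e^{i\theta})|^2d\theta\Big)^{1/2}.
\end{equation}

\emph{Coefficients.} For $0\le j\le n$ we have $n!/j!\ge(n/e)^{n-j}$, and so $\gamma_n\gamma_j^{-1}(n/4)^{n-j}\le(e/8)^{n-j}\le2^{j-n}$. For $n\le j\le n+d$ the left-hand side is $O(1)$. Cauchy's inequality applied to \eqref{Laurent} therefore gives the implication
\begin{equation}\label{coeff}
\sup_{|z|=n/4}|w|\le C_0\gamma_n(n/4)^n\quad\Longrightarrow\quad|\mathbf g_j|\lesssim C_02^{j-n},\quad0\le j\le n+d .
\end{equation}

\subsection{The low and high angular momenta}

\begin{proof}[Proof of Proposition \ref{prop-key}\,{\rm(i)}]
Normalize $a$ so that $\|a\|+\kappa^{-1/2}\|F^*a\|=1$. Let $w$ be the associated solution of \eqref{Vekua}, so that $\|w\|_V\lesssim\sqrt\kappa$. By \eqref{coeff} it suffices to show that $|w|\lesssim\gamma_n(n/4)^n$ on $|z|=n/4$.

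We first pass to entire functions. Define the matrix $B=(\bar\partial w)w^*/|w|^2$, with $B=0$ where $w=0$. Then $\bar\partial w=Bw$ and $|B|\le\frac121_{B_R}$. Let $\xi_1,\xi_2$ be the standard basis of $\C^2$. Lemma \ref{lem-solve} provides solutions of $\bar\partial y_l=-B^{\mathsf T}y_l$ with
\begin{equation}\label{yl}
y_l=z^d\xi_l+O(\<z\>^{d-1}),\qquad l=1,2,
\end{equation}
uniformly in $w$. For each $l$ the function $P=y_l^{\mathsf T}w$ satisfies $\bar\partial P=0$. So $P$ is entire, and $\|P\|_V\lesssim\sqrt\kappa$.

The maximum of $\gamma_\nu(2n)^\nu=n^\nu/\nu!$ over $\nu\ge0$ is attained at $\nu=n$, and $|\alpha_\nu|(2n)^\nu\le1$ for $\nu<0$. By \eqref{Laurent} and Parseval's identity,
$$
\Big(\int_0^{2\pi}|P(2ne^{i\theta})|^2d\theta\Big)^{1/2}\lesssim n^d\gamma_n(2n)^n .
$$
Divide $P=p_nP_1+P_2$. By \eqref{division} with $\rho=2n$, we have $|P_1|\lesssim n^d\gamma_n$ on $|z|\le n$. Hence, by \eqref{tn} and \eqref{kappa},
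$$
\|P_2\|_V\lesssim\sqrt\kappa+n^d\gamma_nt_n\lesssim n^d\gamma_nt_{n-1}.
$$
Expand $P_2$ in the orthonormal polynomials $p_j/t_j$, $j<n$. On $|z|=n/4$, using \eqref{tn} again,
$$
|P_2(z)|\le\|P_2\|_V\sum_{j<n}\frac{|p_j(z)|}{t_j}\le\frac{\|P_2\|_V}{t_{n-1}}\sum_{j<n}R^{n-1-j}\Big(\frac n4+R\Big)^j\lesssim n^d\gamma_n\Big(\frac n4\Big)^n .
$$
The term $p_nP_1$ obeys the same bound. Thus $|y_l^{\mathsf T}w|\lesssim n^d\gamma_n(n/4)^n$ on this circle for $l=1,2$. By \eqref{yl} the matrix with columns $y_1,y_2$ equals $z^d(I+O(1/n))$ there. Inverting it removes the factor $n^d$ and gives $|w|\lesssim\gamma_n(n/4)^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}\,{\rm(ii)}]
Write $\nu=\nu(m)$. If $n\le\nu<n+d$, take $a=0$. Now let $\nu\ge n+d$. Let $\xi\in\C^2$ be the coefficient $\alpha_\nu\mathbf g_\nu$ that corresponds to $e_m$. Then $|\xi|\approx\gamma_\nu\le\gamma_n(2n)^{n-\nu}$.

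Divide $z^\nu=z^dp_nP_1+P_2$. By \eqref{division} with $\rho=n/2$,
$$
\sup_{|z|\le n/4}|P_1\xi|\lesssim\gamma_\nu(n/2)^{\nu-n-d}\lesssim4^{n-\nu}n^{-d}\gamma_n .
$$
Apply Lemma \ref{lem-solve} to the polynomial $z^dP_1\xi$ and the map
$$L(z)\zeta=-\tfrac12\,1_{B_R}\,(\overline{p_n}/p_n)\,\sigma_2\bar\zeta .$$
We obtain $\psi$ with $|\psi|\lesssim4^{n-\nu}n^{-d}\gamma_n\<z\>^{d-1}$, and
$$
w=p_n\,(z^dP_1\xi+\psi)
$$
is a continuous solution of \eqref{Vekua} of polynomial growth. Let $a$ be the corresponding trigonometric polynomial. The bounds on $P_1\xi$ and $\psi$, together with \eqref{kappa}, give
$$
\|w\|_V\lesssim4^{n-\nu}\gamma_nt_n\le4^{n-\nu}\sqrt\kappa,\qquad\sup_{|z|=n/4}|w|\lesssim4^{n-\nu}\gamma_n(n/4)^n .
$$
The first inequality says that $\kappa^{-1/2}\|F^*a\|\lesssim4^{n-\nu}$.

Finally, $w-z^\nu\xi=p_n\psi-P_2\xi=O(|z|^{n+d-1})$ at infinity. So $a-e_m$ involves only those $e_{m'}$ with $\nu(m')<n+d$. By the second inequality and \eqref{coeff}, their coefficients are $O(4^{n-\nu}2^{\nu(m')-n})$. Hence $\|a-e_m\|\lesssim4^{n-\nu}$, which completes the proof.
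\end{proof}

\end{document}
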